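\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newcommand\rmrk[1]{\medskip\par\noindent\emph{#1. }}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\AD{\mathbb A}
\newcommand\Gm{\Gamma}
\newcommand\gm{\gamma}
\newcommand\uhp{\mathfrak H}
\newcommand\X{\mathfrak X}
\newcommand\E{\mathcal E}
\newcommand\D{\mathcal D}
\newcommand\F{\mathcal F}
\newcommand\K{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\Sh{\mathcal S}
\newcommand\hol{\mathcal O}
\newcommand\q{\mathbf q}
\newcommand\GG{\mathbf G}
\newcommand\alie{\mathfrak a}
\newcommand\dbar{\bar\partial}
\newcommand\St{\mathrm{St}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\GL{\mathrm{GL}}
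\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Res{\operatorname{Res}}
\renewcommand\setminus{\smallsetminus}

\begin{document}

\title[Eichler cohomology with analytic coefficients]
{Eichler cohomology for arbitrary Fuchsian groups and for lattices on
bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman, Choie and Diamantis embedded the holomorphic automorphic forms of
complex weight on a cofinite Fuchsian group with cusps into a cohomology group
with analytic coefficients, and described the image by a condition at the
cusps. We prove injectivity and describe the image for every infinite Fuchsian
group and every matrix-valued holomorphic factor of automorphy. For finitely
generated groups we determine the whole cohomology group, and the cokernel.

In higher dimension no condition at the cusps is needed. For every irreducible
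lattice acting on a bounded symmetric domain of dimension $n\geq2$, the Eichler
integral is an isomorphism onto the full cohomology group in degree~$n$. This
covers Hilbert, Siegel and Picard modular forms of any weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

The periods of a holomorphic automorphic form fit together into a cocycle of
the discrete group. For positive even weights this goes back to Eichler
\cite{Ei} and Shimura \cite{Sh}, and the cocycle has polynomial values. Knopp
\cite{Kn} admitted real weights by passing to an infinite-dimensional module,
whose first cohomology is the space of cusp forms \cite{KM}. Bruggeman, Choie
and Diamantis \cite{BCD} reached forms of complex weight and arbitrary growth,
adapting the work of Bruggeman, Lewis and Zagier \cite{BLZ} on Maass forms.

In \cite{BCD} the group $\Gm$ is cofinite and has cusps. For a holomorphic form
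$F$ of weight $r\in\CC$ and multiplier system $v$ on the upper half-plane
$\uhp$, the integrals
\begin{equation}\label{eichler}
\psi_{F,\gm}(t)=\int_{\gm^{-1}z_0}^{z_0}(z-t)^{r-2}F(z)\,dz
\end{equation}
form a cocycle. Its values lie in the module $\D^\omega_{v,2-r}$ of holomorphic
functions $\varphi$ on the lower half-plane for which $(i-t)^{2-r}\varphi(t)$
extends holomorphically across $\mathbb P^1_\RR$. The main result,
\cite[Theorem~A]{BCD}, says that for $r\notin\ZZ_{\geq2}$ the resulting map
$\mathbf r_r^\omega$ to $H^1(\Gm;\D^\omega_{v,2-r})$ is injective. The image is a
mixed parabolic cohomology group, defined by the solvability of a difference
equation at each cusp, and it has infinite codimension. For $r\in\ZZ_{\geq2}$
the same paper gives an injection $\q_r^\omega$ into the cohomology of a module
$\E^\omega_{v,r}$ of boundary germs, and finds the image of the forms without
constant terms.

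Here we remove the hypotheses on the group, the weight and the dimension, and
we compute the cokernel.
\medskip

Let $\X$ be a bounded symmetric domain of complex dimension $n$, let $G$ be the
identity component of its automorphism group, and let $\Gm\subset G$ be
discrete. Let $J:\Gm\times\X\to\GL(V)$ be any holomorphic factor of automorphy,
with $0<\dim V<\infty$. We write $A(\Gm,J)$ for the space of holomorphic
$F:\X\to V$ with $F(\gm z)=J(\gm,z)F(z)$; no growth condition is imposed. Let
$\Omega_J$ be the Fr\'echet space of $V^*$-valued holomorphic $n$-forms on $\X$.
Our coefficient module is its continuous dual $\E_J$. A form $F$ and an
$n$-simplex $\sigma$ give the functional $g\mapsto\int_\sigma gF$, and this
defines the \emph{Eichler map}
\[
\q:A(\Gm,J)\longrightarrow H^n(\Gm;\E_J).
\]
For $\X=\uhp$ and $J(\gm,z)=v(\gm)(cz+d)^r$ these are the objects of
\cite{BCD}: the pair $(\E_J,\q)$ is $(\D^\omega_{v,2-r},\mathbf r_r^\omega)$ if
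$r\notin\ZZ_{\geq2}$, and $(\E^\omega_{v,r},\q_r^\omega)$ otherwise
(Proposition~\ref{real1}).

Take $n=1$ first. If $\gm\in\Gm$ has infinite order, then
$\langle\gm\rangle\backslash\uhp$ is an annulus $R_\gm$ with a coordinate $q$,
and each automorphic form has a Fourier expansion $F=E_\gm\sum_m a_mq^m$ with a
fixed factor $E_\gm$. We attach such a series $f_{\psi,\gm}=\sum_ma_mq^m$ to
\emph{every} cohomology class $\psi$. It belongs to the space $\F_\gm$ of formal
Laurent series whose part with $m\geq0$ converges at some point of $R_\gm$, and
whose principal part (with $m<0$) converges at some, possibly different, point
of $R_\gm$.

\begin{mainthm}\label{A}
Let $\Gm$ be an infinite discrete subgroup of $\PSL_2(\RR)$, and let $J$ be any
factor of automorphy.
\begin{enumerate}
\item[i)] The map $\q:A(\Gm,J)\to H^1(\Gm;\E_J)$ is injective.
\item[ii)] A class $\psi$ is in the image if and only if $f_{\psi,\gm}$
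converges on $R_\gm$ for all $\gm\in\Gm$ of infinite order. In that case
$\psi=\q F$ with $F=E_\gm f_{\psi,\gm}$ for any such~$\gm$.
\item[iii)] If $\Gm$ is cocompact, $\q$ is bijective. Otherwise its cokernel has
infinite dimension.
\end{enumerate}
\end{mainthm}

The group may have infinite covolume and may be infinitely generated. Finite
groups have to be excluded, since their first cohomology vanishes.

For a finitely generated group only the ends of $\Gm\backslash\uhp$ matter. Each
end is the inner end of an annulus $R_{\gm_j}$, $1\leq j\leq h$, with $\gm_j$
parabolic at a cusp and hyperbolic at a funnel. Let $\F^0_\gm\subset\F_\gm$
consist of the series whose principal part converges on all of $R_\gm$.

\begin{mainthm}\label{B}
Let $\Gm\subset\PSL_2(\RR)$ be discrete, infinite, finitely generated and not
cocompact, and let $J$ be any factor of automorphy.
\begin{enumerate}
\item[i)] The map $\psi\mapsto(f_{\psi,\gm_j})_j$ is an isomorphism from
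$H^1(\Gm;\E_J)$ onto
\[
\Bigl\{(f_j)\in\bigoplus_{j=1}^h\F_{\gm_j}\;:\;
\sum_j\Res\bigl(gE_{\gm_j}f_j\bigr)=0
\text{ for all $\Gm$-invariant }g\in\Omega_J\Bigr\},
\]
where $\Res$ is the coefficient of $dq/q$.
\item[ii)] It induces an exact sequence
\[
0\longrightarrow A(\Gm,J)\stackrel{\q}\longrightarrow H^1(\Gm;\E_J)
\longrightarrow\bigoplus_{j=1}^h\F_{\gm_j}/\F^0_{\gm_j}\longrightarrow0.
\]
\end{enumerate}
\end{mainthm}

\rmrk{Remarks} (a) In the variable $w=1/q$, the summand of the cokernel at a
cusp or funnel is
\[
V\otimes\bigl(\hol(\{|w|\leq1\})\big/\hol(\{|w|<\varrho\})\bigr).
\]
Here $\varrho=\infty$ at a cusp, and $\varrho=e^{2\pi^2/\lambda}$ at a funnel
whose closed geodesic has length~$\lambda$.

(b) The parabolic condition of \cite{BCD} implies convergence of the principal
parts. So Theorem~\ref{B} gives back the identification of the image in
\cite[Theorem~A]{BCD}; see \S\ref{compare}.

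(c) Let $\Gm$ be cofinite with cusps. By Part~ii), the image of the cusp forms
consists of the classes whose Fourier terms $e^{2\pi i\nu z}$ with $\re\nu\leq0$
vanish at all cusps. This holds for every complex weight and every multiplier
system.
\medskip

Now let $n$ be arbitrary and let $\Gm$ be a lattice. Let $\kappa$ be the
codimension of the boundary in the Satake--Baily--Borel compactification of
$X=\Gm\backslash\X$, with $\kappa=\infty$ if $X$ is compact. One has
$\kappa\geq2$ unless, up to finite index, $\Gm$ has a non-cocompact Fuchsian
group as a direct factor. In particular $\kappa\geq2$ for all irreducible
lattices with $n\geq2$. Let $\LL$ be the sheaf on $X$ of holomorphic functions
that transform according to~$J$.

\begin{mainthm}\label{C}
Let $\Gm\subset G$ be a lattice with $\kappa\geq2$, and let $J$ be any factor of
automorphy.
\begin{enumerate}
\item[i)] The map $\q:A(\Gm,J)\to H^n(\Gm;\E_J)$ is an isomorphism.
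\item[ii)] There are natural isomorphisms $H^k(X,\LL)\cong H^{n+k}(\Gm;\E_J)$ for
all integers $k\leq\kappa-2$. In particular the cohomology of $\E_J$ vanishes
below degree~$n$.
\end{enumerate}
\end{mainthm}

Thus the Eichler map of an irreducible lattice is always injective, and it
fails to be surjective exactly for the groups studied in \cite{BCD}. For scalar
weights outside an explicit discrete set, $\E_J$ is again a module of functions
that are analytic across the boundary (Proposition~\ref{real2}). Examples are
Hilbert modular forms with all weights outside $\ZZ_{\geq2}$, forms on the
$n$-ball of weight outside $\ZZ_{\geq n+1}$, and Siegel modular forms of degree
$g$ and weight less than $(g+3)/2$. We make no assertion about degrees above
$n+\kappa-2$, or about reducible lattices with $\kappa=1$.

\rmrk{Comparison with earlier work} The method of \cite{BLZ,BCD} has been
carried over to Hecke triangle groups of infinite covolume by Bruggeman and
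Pohl \cite{BP}, and to lattices of real rank one by Bruggeman, Choie, Miatello
and Pohl \cite{BCMP}. These papers concern Laplace eigenfunctions, use principal
series modules, and impose conditions at the boundary. Deitmar and Hilgert
\cite{DH} study the cuspidal part of the cohomology of arithmetic groups with
analytic coefficients. For cocompact groups and homogeneous bundles, results of
the type of Theorem~\ref{C} are due to Bunke and Olbrich \cite{BO}, and we claim
no novelty in that case. The range $k\leq\kappa-2$ is that of Lan's higher
Koecher principle \cite{La}, which compares $H^k(X,\LL)$ with the coherent
cohomology of a compactification. That principle is not used here.

Our proofs do not use harmonic boundary germs. We view $\E_J$ as compactly
supported coherent cohomology of $\X$, and apply duality for $\Gm$. The failure
of surjectivity is then measured by compactly supported cohomology of
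complements of horoballs. For $n=1$ this gives the cokernel in
Theorem~\ref{B}. For $\kappa\geq2$ it vanishes in the relevant degrees by
pseudoconvexity.

\rmrk{Overview of the paper} Sections \ref{defs} and~\ref{real} set up the module
and the map. Theorems \ref{A} and~\ref{B} are proved in Sections \ref{four}
and~\ref{image}. Sections \ref{bumps} and~\ref{horo} supply the analytic and the
geometric input for Theorem~\ref{C}, whose proof is completed in
Section~\ref{final}.

\numberwithin{equation}{section}

\part{Cohomology with values in analytic functionals}

\section{Definitions and notations}\label{defs}

\subsection{Actions}
We keep $\X,n,G,\Gm,X,J,V,\LL$ as above. For $n=1$ we take $\X=\uhp$ and
$G=\PSL_2(\RR)$. (In \cite{BCD} the group lies in $\mathrm{SL}_2(\RR)$ and $-1$
acts trivially, which gives the same cohomology.) The factor $J$ is holomorphic
in $z$ and satisfies $J(\gm\delta,z)=J(\gm,\delta z)J(\delta,z)$. The group acts
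from the right on $V$-valued differential forms $f$, on $g\in\Omega_J$ and on
$\mu\in\E=\E_J$ by
\[
f|\gm=J(\gm,\cdot)^{-1}\gm^*f,\qquad g|\gm=(\gm^*g)\,J(\gm,\cdot),\qquad
(\mu|\gm)(g)=\mu(g|\gm^{-1}).
\]
Thus $(g|\gm)(f|\gm)=\gm^*(gf)$. We write $M^\Gm$ and $M_\Gm$ for the invariants
and coinvariants of a module, and $M^\gm$, $M_\gm$ for those of
$\langle\gm\rangle$.

\subsection{The Eichler map}
Since $\X$ is contractible and stabilizers are finite, the smooth singular
chains of $\X$ form a projective resolution of $\CC$ over $\CC[\Gm]$. For
$F\in A(\Gm,J)$ and a smooth $n$-simplex $\sigma$ put
\begin{equation}\label{psi}
\psi_F(\sigma)(g)=\int_\sigma gF\qquad(g\in\Omega_J).
\end{equation}
Then $\psi_F(\gm^{-1}\sigma)=\psi_F(\sigma)|\gm$, and $\psi_F$ is a cocycle
because holomorphic $n$-forms are closed. Its class is $\q F$. For $n=1$ the
corresponding group cocycle $\gm\mapsto\psi_{F,\gm}$ is obtained by taking for
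$\sigma$ a path from $\gm^{-1}z_0$ to $z_0$.

\subsection{Compact supports}
We use the formalism of sheaves in \cite[Chap.~II]{KS}. For a locally closed set
$Z$, the sheaf $\CC_Z$ is constant on $Z$ and zero elsewhere. In $H^k_c(Z,\Sh)$
and $H^k(Z,\Sh)$ the sheaf $\Sh$ is restricted in the topological sense, so that
its stalks are unchanged. We need the following theorem of Serre \cite{Se}.
\begin{enumerate}
\item[(S)] Let $\mathcal V$ be a holomorphic vector bundle on a Stein manifold
$M$ of dimension $n$. Then $H^k_c(M,\mathcal V)=0$ for $k\neq n$. Integration
identifies $H^n_c(M,\mathcal V)$ with the continuous dual of the space of
holomorphic $n$-forms with values in $\mathcal V^*$.
\end{enumerate}
In particular $\E=H^n_c(\X,\hol\otimes V)$ as a $\Gm$-module.

\section{Realization by functions}\label{real}

\subsection{The upper half-plane}
\begin{prop}\label{real1}
Let $\X=\uhp$ and $J(\gm,z)=v(\gm)(cz+d)^r$.
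\begin{enumerate}
\item[i)] If $r\notin\ZZ_{\geq2}$, then
$\mu\mapsto\hat\mu(t)=\mu\bigl((z-t)^{r-2}dz\bigr)$ is an isomorphism of
$\Gm$-modules $\E\to\D^\omega_{v,2-r}$ that carries $\q$ to $\mathbf r^\omega_r$.
\item[ii)] If $r\in\ZZ_{\geq2}$, there is an isomorphism $\E\to\E^\omega_{v,r}$
that carries $\q$ to $\q_r^\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $p_m(z)=\bigl(\frac{z+i}{2i}\bigr)^{r-2}\bigl(\frac{z-i}{z+i}\bigr)^m$ for
$m\geq0$. Power series expansion in $\frac{z-i}{z+i}$ shows that the moments
$\mu_m=\mu(p_m\,dz)$ identify $\E$ with the space of exponentially decreasing
sequences. From
$\frac{z-t}{i-t}=\frac{z+i}{2i}\bigl(1-\frac{z-i}{z+i}\,\frac{t+i}{t-i}\bigr)$
we get
\[
(i-t)^{2-r}\hat\mu(t)=\sum_{m\geq0}\frac{(2-r)_m}{m!}\,\mu_m
\Bigl(\frac{t+i}{t-i}\Bigr)^m .
\]
For $r\notin\ZZ_{\geq2}$ the factors $(2-r)_m/m!$ are non-zero, and they and
their inverses grow at most polynomially. Hence $\mu\mapsto\hat\mu$ is bijective.
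The forms $g_t=(z-t)^{r-2}dz$ satisfy
$g_t|\gm^{-1}=v(\gm)^{-1}(ct+d)^{r-2}g_{\gm t}$, which gives equivariance.
Finally, \eqref{psi} becomes \eqref{eichler}.

For $r\in\ZZ_{\geq2}$ we use the invariant kernel $K_r$ that defines
$\q_r^\omega$ in \cite[\S6.3]{BCD}. By \cite[\S7.2]{BCD} it has an expansion
$K_r(z;\tau)=\sum_{m\geq0}p_m(\tau)\phi_m(z)$ for $z$ near the boundary. In the
notation used there, $\phi_m=(-1)^m\binom{r-2}m\mathrm M_{r,-m-1}$ for
$m\leq r-2$, and $\phi_m=\mathrm P_{r,-m-1}$ for $m\geq r-1$. By
\cite[\S8.1]{BCD} the elements of $\E^\omega_{v,r}$ are, in a unique way, the sums
$\sum c_m\phi_m$ with exponentially decreasing $c_m$. So
$\mu\mapsto\mu(K_r(z;\tau)\,d\tau)=\sum\mu_m\phi_m(z)$ is the required
isomorphism.
\end{proof}

\subsection{Scalar weights in general}
This subsection is not needed for the proofs of the main theorems. Let $\X$ be
irreducible, in its circled realization, with rank $\rho$, genus $p$ and
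characteristic multiplicity $a$. Let $h(z,w)$ be the generic norm, so that
$h^{-p}$ is the Bergman kernel for the Lebesgue measure of total mass one.
Weight $r$ means $J(\gm,z)=v(\gm)\det\gm'(z)^{-r/p}$.

\begin{prop}\label{real2}
Suppose that $r-p+(j-1)a/2\notin\ZZ_{\geq0}$ for $1\leq j\leq\rho$. Then
$\mu\mapsto\hat\mu(w)=\mu\bigl(h(z,w)^{r-p}dz\bigr)$ is an isomorphism from $\E$
onto the module of antiholomorphic functions near the closure of $\X$, with the
action
\[
(\varphi|\gm)(w)=v(\gm)^{-1}\,\overline{\det\gm'(w)}^{\,1-r/p}\varphi(\gm w).
\]
The same holds for a product of irreducible domains, with one weight for each
factor.
\end{prop}

\begin{proof}
The polynomials are an orthogonal sum of spaces $\mathcal P_{\mathbf m}$, with
$m_1\geq\dots\geq m_\rho\geq0$, homogeneous of degree $|\mathbf m|$. Since $\X$
is convex and circled, $\phi=\sum\phi_{\mathbf m}$ is holomorphic near the
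closure of $\X$ exactly if $\|\phi_{\mathbf m}\|_{L^2}$ decreases exponentially
in $|\mathbf m|$. The elements of $\E$ are the functionals
$f\,dz\mapsto\int_\X f\bar\phi$ for these $\phi$.

Faraut and Kor\'anyi \cite[Theorem~3.8]{FK} show that
$h^{-s}=\sum(s)_{\mathbf m}K_{\mathbf m}$ for all $s\in\CC$. Here
$K_{\mathbf m}$ is a multiple of the reproducing kernel of
$\mathcal P_{\mathbf m}$, and $(s)_{\mathbf m}=\prod_j(s-(j-1)a/2)_{m_j}$. Hence
\[
\hat\mu=\sum_{\mathbf m}\frac{(p-r)_{\mathbf m}}{(p)_{\mathbf m}}\,
\overline{\phi_{\mathbf m}} .
\]
By hypothesis the multipliers are non-zero, and by Stirling's formula they and
their inverses grow at most polynomially. This gives bijectivity. Equivariance
is the transformation law of the Bergman kernel. For a product, kernels and
multipliers are products.
\end{proof}

\subsection{Related work}
That modules of analytic vectors occur as compactly supported Dolbeault
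cohomology is familiar from Schmid's theory of minimal globalizations. The
passage from $\mu$ to $\hat\mu$ is a weighted form of the classical
Cauchy--Fantappi\`e transform.

\part{Fuchsian groups}

\section{Fourier series of cohomology classes}\label{four}

\subsection{Coinvariants}
In this part $n=1$. Let $C^k$ be the module of smooth compactly supported
$V$-valued $(0,k)$-forms on $\uhp$. Let $C^k(X)$ be the space of smooth
$\Gm$-invariant $V$-valued $(0,k)$-forms with compact support modulo $\Gm$.

\begin{lem}\label{coinv}
The average $\operatorname{Av}f=\sum_{\gm\in\Gm}f|\gm$ induces an isomorphism
\[
\E_\Gm\cong C^1(X)/\dbar C^0(X)=H^1_c(X,\LL).
\]
Moreover, $H_1(\Gm;\E)$ is isomorphic to $A(\Gm,J)$ if $X$ is compact, and is
zero otherwise.
\end{lem}

\begin{proof}
By (S) the sequence $0\to C^0\stackrel{\dbar}\to C^1\to\E\to0$ is exact, where
$\eta\in C^1$ is sent to $g\mapsto\int g\wedge\eta$. Choose a smooth function
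$\phi$ such that $\sum_\gm\phi\circ\gm=1$ is a locally finite sum. The map
$f\mapsto\sum_\gm\phi\cdot(f|\gm^{-1})\otimes\gm$ is an equivariant section of
\[
C^k\otimes\CC[\Gm]\to C^k,\qquad f\otimes\gm\mapsto f|\gm.
\]
So $C^k$ is projective, and $f$ and $\phi\operatorname{Av}f$ have the same image
in $(C^k)_\Gm$. Since $\operatorname{Av}(\phi u)=u$ for $u\in C^k(X)$, the
average identifies $(C^k)_\Gm$ with $C^k(X)$. Therefore $H_0(\Gm;\E)$ and
$H_1(\Gm;\E)$ are the cokernel and the kernel of $\dbar:C^0(X)\to C^1(X)$.
\end{proof}

For a subgroup $\Gm'\subset\Gm$ the projection $\E_{\Gm'}\to\E_\Gm$ corresponds to
summation over $\Gm'\backslash\Gm$.

\subsection{Cyclic subgroups}
Let $\gm$ have infinite order. After conjugation it is $z\mapsto z\pm1$, or
$z\mapsto e^\lambda z$ with $\lambda>0$. We put $q=e^{\pm2\pi iz}$, respectively
$q=z^{2\pi i/\lambda}$. Then $q$ identifies $\langle\gm\rangle\backslash\uhp$
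with an annulus $R_\gm=\{\rho_\gm<|q|<\rho'_\gm\}$, where
$0\leq\rho_\gm<\rho'_\gm\leq\infty$. A path from $\gm^{-1}z_0$ to $z_0$ becomes a
loop with winding number $+1$.

Holomorphic vector bundles on $R_\gm$ are trivial. So we can fix a holomorphic
$E_\gm:\uhp\to\GL(V)$ with $E_\gm(\gm z)=J(\gm,z)E_\gm(z)$. The spaces $\F_\gm$
and $\F_\gm^0$ of series with coefficients in $V$ were defined in the
Introduction. Note that $\F^0_\gm$ is the space of germs of holomorphic
functions at the inner end of $R_\gm$.

\begin{defn}
The \emph{Fourier series} of $\mu\in\E$ at $\gm$ is $\sum_{m\in\ZZ}a_mq^m$, with
\[
a_m=\frac1{2\pi i}\,\mu\bigl(E_\gm^{-1}q^{-m-1}dq\bigr)\in V,
\]
where $\mu$ is applied to each row. For a cocycle $\psi$ we let $f_{\psi,\gm}$ be
the Fourier series of $\psi_\gm$ at~$\gm$.
\end{defn}

The rows in question are $\gm$-invariant, so $f_{\psi,\gm}$ depends only on the
class of $\psi$. By Cauchy's formula,
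\begin{equation}\label{fF}
f_{\q F,\gm}\text{ is the Laurent series of }E_\gm^{-1}F\qquad(F\in A(\Gm,J)).
\end{equation}

\begin{lem}\label{cyc}
\begin{enumerate}
\item[i)] We have $\E^\gm=0$, and the Fourier series gives an isomorphism
$\E_\gm\cong\F_\gm$. If $\mu$ has series $f$ and $g\in\Omega_J^\gm$, then
$\mu(g)=2\pi i\Res(gE_\gm f)$.
\item[ii)] Let $f\in\F_\gm^0$ converge on $\rho_\gm<|q|<s$. Let $\chi$ be a
smooth function of $|q|$ that equals $1$ near $\rho_\gm$ and vanishes for
$|q|\geq s'$, with $s'<s$. Then $f$ corresponds to the class of
$\dbar(\chi E_\gm f)$ in $H^1_c(R_\gm,\LL)=\E_\gm$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma~\ref{coinv} to $\langle\gm\rangle$. It gives
$\E^\gm=H_1(\langle\gm\rangle;\E)=0$. With (S) it shows that $\E_\gm$ is the
continuous dual of $\Omega_J^\gm$. The elements of $\Omega_J^\gm$ are the series
$g=\sum b_mE_\gm^{-1}q^{-m-1}dq$, with $b_m\in V^*$, that converge on $R_\gm$. By
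Cauchy's estimates, the continuous functionals are the maps
$g\mapsto2\pi i\sum b_ma_m$ with
$\|a_m\|=\mathrm O\bigl(\max(s_1^{-m},s_2^{-m})\bigr)$ for some
$\rho_\gm<s_1<s_2<\rho'_\gm$. This condition says that $\sum a_mq^m\in\F_\gm$.

For Part~ii), Stokes's theorem gives
$\int_{R_\gm}g\wedge\dbar(\chi E_\gm f)=\oint gE_\gm f$, over a positively
oriented circle near the inner end.
\end{proof}

\section{The image and the cokernel}\label{image}

\subsection{Proof of Theorem~\ref{B}}
The ends of $X$ have disjoint neighbourhoods that are the injective images of
collars $\{\rho_{\gm_j}<|q|<s_j\}\subset R_{\gm_j}$. In particular, the loops
$\gm_j$ are all oriented in the same way with respect to their ends. For every
$\CC[\Gm]$-module $M$ there is an exact sequence
\begin{equation}\label{PL}
H_1(\Gm;M)\longrightarrow H^1(\Gm;M)\longrightarrow\bigoplus_jM_{\gm_j}
\stackrel\Sigma\longrightarrow M_\Gm .
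\end{equation}
The second map is $\psi\mapsto(\psi_{\gm_j})_j$, and $\Sigma$ is the sum of the
projections. For torsion-free $\Gm$, this is the cohomology sequence of a compact
core of $X$ relative to its boundary, rewritten by Poincar\'e--Lefschetz duality.
The general case follows by taking $\Gm/\Gm'$-invariants in the sequence for a
torsion-free normal subgroup $\Gm'$ of finite index.

Put $\F=\bigoplus\F_{\gm_j}$ and $\F^0=\bigoplus\F^0_{\gm_j}$. By Lemmas
\ref{coinv} and~\ref{cyc}, the sequence \eqref{PL} for $M=\E$ reads
\[
0\longrightarrow H^1(\Gm;\E)\longrightarrow\F
\stackrel\Sigma\longrightarrow H^1_c(X,\LL).
\]
By (S), applied to $\Gm'\backslash\uhp$, an element of $H^1_c(X,\LL)$ is zero
exactly if it annihilates $\Omega_J^\Gm$. With Lemma~\ref{cyc}~i) this proves
Part~i).

Let $\mathcal U$ be the space of smooth invariant functions $u:\uhp\to V$ that are
holomorphic outside a compact subset of $X$. Expansion at the ends gives a map
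$e:\mathcal U\to\F^0$ with kernel $C^0(X)$. It is surjective: $(f_j)$ is the image
of $\sum_j\chi_jE_{\gm_j}f_j$, with cut-off functions $\chi_j$ supported in the
collars. We have
\begin{equation}\label{key}
\Sigma\,e(u)=[\dbar u]\qquad(u\in\mathcal U).
\end{equation}
Indeed, this holds for the functions just written down by Lemma~\ref{cyc}~ii),
and both sides vanish on $C^0(X)$.

By \eqref{key}, $\Sigma e(u)=0$ if and only if $u\in A(\Gm,J)+C^0(X)$. Hence
$\F^0\cap\ker\Sigma=e\bigl(A(\Gm,J)\bigr)$. By \eqref{fF} this is the image of
$\q$, and $\q$ is injective. Since $X$ is an open Riemann surface and $\LL$ is
coherent, $H^1(X,\LL)=0$. So every element of $C^1(X)$ is $\dbar u$ for some
$u\in\mathcal U$, and \eqref{key} shows that $\Sigma$ is surjective already on
$\F^0$. Therefore $\F^0+\ker\Sigma=\F$, which completes Part~ii).\qed

\subsection{Proof of Theorem~\ref{A}}
An infinite Fuchsian group contains an element $\gm_0$ of infinite order. So
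\eqref{fF} gives Part~i), the necessity of the condition in Part~ii), and the
formula for~$F$.

If $\Gm$ is cocompact, Poincar\'e duality and Lemma~\ref{coinv} give
$H^1(\Gm;\E)\cong H_1(\Gm;\E)\cong A(\Gm,J)$. This space has finite dimension, so
the injective map $\q$ is bijective. For the other finitely generated groups we
use Theorem~\ref{B}. The space $\F_\gm/\F_\gm^0$ has infinite dimension, since
the series $\sum_{m<0}(q/s)^m$ with $s\in R_\gm$ are linearly independent in it.

Now let $\Gm$ be infinitely generated, and let $\psi$ be a cocycle all of whose
Fourier series converge. Put $F=E_{\gm_0}f_{\psi,\gm_0}$. Let $\Gm'$ be a finitely
generated subgroup containing $\gm_0$. By the cases already proved, $F$ is
$\Gm'$-invariant, and there is $\mu\in\E$ with
$\psi_\gm-\psi_{F,\gm}=\mu|(\gm-1)$ for all $\gm\in\Gm'$. As $\E^{\gm_0}=0$, the
equation for $\gm_0$ determines $\mu$. So $\mu$ does not depend on $\Gm'$, and the
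class of $\psi$ is $\q F$.

Finally, an infinitely generated Fuchsian group is a free product of infinitely
many non-trivial cyclic groups. Two of the factors generate a subgroup $\Gm'$ to
which Theorem~\ref{B} applies. Cocycles of a free factor extend to $\Gm$, so the
cokernel for $\Gm$ surjects onto the cokernel for $\Gm'$. This gives
Part~iii).\qed

\subsection{The parabolic condition}\label{compare}
Let $\Gm$ be cofinite with cusps, $J=v(\gm)(cz+d)^r$ and $r\notin\ZZ_{\geq2}$.
Conjugate a cusp to $\infty$, with stabilizer generated by $T:z\mapsto z+1$, and
write $v(T)=e^{2\pi i\alpha}$. With $E_T=e^{2\pi i\alpha z}$ and $\mu=\psi_T$, the
Fourier coefficients are $a_m=\mu(e^{-2\pi i\nu z}dz)$, where $\nu=m+\alpha$. For
a mixed parabolic cocycle in the sense of \cite[Theorem~A]{BCD} one has
\begin{equation}\label{diff}
\hat\mu(t)=e^{-2\pi i\alpha}u(t+1)-u(t),
\end{equation}
with $u$ holomorphic outside a half-strip
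$S=\{|\re t|\leq a,\ \im t\geq\varepsilon\}$, where $\varepsilon>0$; see
\cite[\S1.6, \S3.1]{BCD}.

\begin{prop}
Equation \eqref{diff} implies that $f_{\psi,T}\in\F_T^0$.
\end{prop}

\begin{proof}
Represent $\mu$ by a measure with compact support in $\uhp$. We may assume that
$S$ contains this support and that $a\geq1$. Let $L$ be the boundary of
$\{|\re t|\leq a+2,\ \im t\geq0\}$. For $\re\nu<0$, Hankel's formula for the
reciprocal of the gamma function gives
\[
\int_Le^{-2\pi i\nu t}\hat\mu(t)\,dt=C_r\,(-\nu)^{1-r}a_m ,
\]
with $C_r\neq0$ because $2-r\notin\ZZ_{\leq0}$. Fix $Y>0$. The part of $L$ above
height $Y$ contributes $\mathrm O_Y(e^{-2\pi Y|m|})$. On the remaining part the
integrand is $U(t+1)-U(t)$, with $U(t)=e^{-2\pi i\nu t}u(t)$. By Cauchy's theorem
this part reduces to integrals of $U$ over two horizontal unit segments at height
$Y$ outside $S$. These satisfy the same bound. As $Y$ is arbitrary, the principal
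part converges for all $q\neq0$.
\end{proof}

By Theorem~\ref{B}, every mixed parabolic class therefore comes from an
automorphic form. The opposite inclusion is the explicit computation in
\cite[\S3.4--3.5]{BCD}.

\subsection{Related work}
Averaging compactly supported functions over $\Gm$ with a partition of unity is a
device from \cite{BLZ} and \cite[\S10]{BCD}. A description of coinvariants like
Lemma~\ref{coinv}, for certain flag domains, is in \cite[Theorem~J]{Me}. The
residue condition in Theorem~\ref{B} resembles the classical criterion for forms
with prescribed principal parts, which Borcherds \cite{Bo} derives from Serre
duality.

\part{Lattices on bounded symmetric domains}

\section{Bumps}\label{bumps}

\begin{defn}
A subset of a complex manifold is a \emph{bump of dimension $c$} if, in some
simply connected chart, it has the form $(U'\setminus U)\times\{0\}$, with
$U\subset U'$ convex and open in $\CC^c$.
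\end{defn}

\subsection{Local vanishing}
\begin{lem}\label{local}
Let $s\geq1$, and let $U_\nu\subset U'_\nu$ be convex and open in $\CC^{c_\nu}$
for $1\leq\nu\leq s$. Put
$Z=\prod_\nu(U'_\nu\setminus U_\nu)\times\{0\}\subset\CC^n$. Then
$H^k_c(Z,\hol_{\CC^n})=0$ for $k\leq\sum_\nu(c_\nu-1)$.
\end{lem}

\begin{proof}
Put $m=n-\sum c_\nu$. The point $0\in\CC^m$ is $(\CC\setminus\CC^*)^m$. So
$\CC_Z$ is resolved by the external tensor product of the $s$ complexes
$\CC_{U_\nu}\to\CC_{U'_\nu}$ and of $m$ copies of $\CC_{\CC^*}\to\CC_\CC$, each
placed in degrees $-1$ and $0$. The open sets that occur in this product are
Stein or empty. By (S), the groups $H^k_c(Z,\hol)$ are the cohomology of a complex
built from their spaces $H^n_c$. It starts in degree $n-s-m=\sum(c_\nu-1)$.

Its first term is $H^n_c(W,\hol)$, with $W=\prod U_\nu\times(\CC^*)^m$. One
component of the first differential is the map to $H_c^n(W',\hol)$, where $W'$ has
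$U_1'$ in place of $U_1$. This map is dual to the restriction
$\hol(W')\to\hol(W)$. The restriction has dense image, because polynomials in the
coordinates and in the inverses of the last $m$ coordinates are dense in
$\hol(W)$. Hence the first differential is injective.
\end{proof}

\subsection{Decomposition into bumps}
\begin{lem}\label{bump}
Let $M$ be a complex submanifold of dimension $c$ of a complex manifold. Let $b$
and $\chi$ be smooth real functions on $M$, with $\chi\geq0$ of compact support.
Suppose that $b-t\chi$ is strictly plurisubharmonic and has no critical points,
for all $t\in[0,1]$. Then there is a finite chain of open subsets of $M$,
\[
\{b<0\}=W_0\subset W_1\subset\dots\subset W_L=\{b<\chi\},
\]
such that each $W_{l+1}\setminus W_l$ is a bump of dimension~$c$.
\end{lem}

\begin{proof}
Fix $(x,t)\in\supp\chi\times[0,1]$. In coordinates centred at $x$, the Taylor
polynomial of order two of $b-t\chi$ is the sum of a constant, the Levi form, and
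$\re p$ for a holomorphic polynomial $p$ with $dp(0)\neq0$. After taking $p$ as
one of the coordinates, the real Hessian at $x$ is positive definite. So there are
a coordinate ball around $x$ and a neighbourhood of $t$ such that the Hessian of
$b-t'\chi$ is uniformly positive definite on the ball for $t'$ in that
neighbourhood. We take the ball so small that the coordinates extend to a chart of
the ambient manifold around its closure.

Finitely many such products of a ball and an interval cover
$\supp\chi\times[0,1]$. Write $\chi=\chi_1+\dots+\chi_m$, with smooth
$\chi_i\geq0$ whose supports are so small that every set
$\supp\chi_i\times\{t\}$ lies in one of these products. Pass from $b$ to $b-\chi$
by subtracting $\chi_1/N,\dots,\chi_m/N$ in turn, $N$ times over. Let $W_l$ be the
set where the $l$-th function is negative.

Two consecutive functions agree outside some $\supp\chi_i$. Both differ from one
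function $b-t\chi$ by $\mathrm O(1/N)$ in the $C^2$-norm. If $N$ is large, both
are therefore convex on one of the balls containing $\supp\chi_i$. Their negative
sets in this ball are convex, and their difference is $W_{l+1}\setminus W_l$.
\end{proof}

\subsection{Related work}
Lemma~\ref{local} is a variant of Martineau's vanishing theorem for differences
of convex sets. Lemma~\ref{bump} is the bump method of Andreotti and Grauert
\cite{AG}, with Narasimhan's choice of coordinates.

\section{Horoballs}\label{horo}

We collect what we need about the geometry at infinity. The homology of a poset
is that of its complex of chains.

\begin{prop}\label{geom}
Let $\Gm\subset G$ be an irreducible non-cocompact lattice. After replacing $\Gm$
by any sufficiently small subgroup of finite index, it is torsion-free and there
are the following data:
\begin{itemize}
\item a $\Gm$-poset $\Delta$ with an invariant, strictly increasing map
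$j:\Delta\to\{1,\dots,\ell\}$, and numbers $\tau_1,\dots,\tau_\ell>0$;
\item for each $P\in\Delta$ a smooth function $b_P$ on $\X$, and a holomorphic
submersion $\pi_P$ from $\X$ onto a bounded symmetric domain $F_P$ (possibly a
point), with fibres of dimension $\kappa_P\geq\kappa+j(P)-1$.
\end{itemize}
With $B_P(t)=\{b_P<-t\tau_{j(P)}\}$, they have the following properties.
\begin{enumerate}
\item[a)] The reduced homology of $\Delta$ is a module $\St$ concentrated in
degree $\ell-1$. The trivial module has a finite resolution by finitely generated
free $\CC[\Gm]$-modules. The group $H^k(\Gm;\CC[\Gm])$ is $\St$ for $k=2n-\ell$,
and is zero otherwise.
\item[b)] We have $b_{\gm P}(\gm z)=b_P(z)$ for $\gm\in\Gm$. The stabilizer
$\Gm_P$ acts on $F_P$ through a discrete group, and $\pi_P$ is equivariant.
\item[c)] There is $\varepsilon>0$ such that $b_P-\chi$ is strictly
plurisubharmonic without critical points on each fibre of $\pi_P$, whenever the
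gradient and the Riemannian Hessian of $\chi$ are bounded by $\varepsilon$.
\item[d)] If $Q>P$, then $b_Q-b_P$ is constant on the fibres of $\pi_P$.
\item[e)] The sets $X(t)=\Gm\backslash\bigl(\X\setminus\bigcup_PB_P(t)\bigr)$ are
compact, and their interiors exhaust $X$ as $t\to\infty$.
\item[f)] If $t$ is sufficiently large, then for all $z\in\X$ and $P\in\Delta$
each of the posets
\[
\{Q\in\Delta:z\in B_Q(t)\},\qquad\{Q\geq P:z\in B_Q(t)\}
\]
is empty or has the homology of a point.
\end{enumerate}
\end{prop}

\subsection{Proof in real rank one}
Here $\X$ is a ball and $\kappa=n$. Let $\Delta$ be the set of cusps, with the
trivial order. Take $\ell=\tau_1=1$, let $F_P$ be a point, and choose Busemann
functions $b_P$ equivariantly. By the thick--thin decomposition, the horoballs
$B_P(t)$ have disjoint closures for large $t$, and e) holds. So b), d) and f) are
clear. The complement of the horoballs is a contractible manifold with boundary on
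which $\Gm$ acts cocompactly. Its boundary components are contractible and indexed
by $\Delta$, and Poincar\'e--Lefschetz duality gives~a). A Busemann function on
the ball is a K\"ahler potential with gradient of constant length, which
gives~c).

\subsection{Proof in higher rank}
By Margulis's arithmeticity theorem \cite{Ma}, we have $G=\GG(\RR)^0$ for an
adjoint $\QQ$-simple group $\GG$ of $\QQ$-rank $\ell\geq1$, and $\Gm$ is
arithmetic.

\rmrk{Structure theory} We recall some facts from \cite[\S\S1--3]{BB} and
\cite[Chap.~III]{AMRT}. Choose a base point $o$, with Cartan decomposition
$\mathfrak k\oplus\mathfrak p$, such that $\mathfrak p$ contains the Lie algebra
$\alie_0$ of a maximal $\QQ$-split torus. Extend $\alie_0$ to a maximal abelian
subspace $\alie\subset\mathfrak p$. The coroots $H_i$ of the strongly orthogonal
roots form a basis of $\alie$, orthogonal for the Killing form. There are disjoint
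index sets $I_1,\dots,I_\ell$ such that the $e_k=\sum_{i\in I_k}H_i$ form a basis
of $\alie_0$. The $\QQ$-root system has type $C_\ell$ or $BC_\ell$, and its Weyl
group acts on the $e_k$ by signed permutations.

We take the chamber spanned by the vectors $\xi_j=e_1+\dots+e_j$. Let
$\mathbf P_0=\mathbf M_0\mathbf N_0$ be the corresponding minimal
$\QQ$-parabolic subgroup, and $NA\subset\mathbf P_0(\RR)$ a compatible Iwasawa
subgroup. The vector $\xi_j$ defines a maximal $\QQ$-parabolic subgroup $P_j$.

Let $\Delta$ be the set of all maximal $\QQ$-parabolic subgroups
$P=\delta^{-1}P_j\delta$, with $j(P)=j$. One can take $\delta\in\GG(\QQ)\cap G$.
Each $P$ normalizes a rational boundary component $F_P$, and $\pi_P$ is the
projection in the realization of $\X$ as a Siegel domain over $F_P$. We put $P<Q$
if $F_Q$ lies in the boundary of $F_P$. The complex of chains in $\Delta$ is the
rational Tits building, so each chain is conjugate to a part of
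$P_1<\dots<P_\ell$. The dimension of $F_{P_j}$ decreases strictly with $j$, and
$\kappa=n-\dim F_{P_1}$. Hence $\kappa_P\geq\kappa+j(P)-1$.

The assertion on $\Gm_P$ in b) is the rationality of $F_P$. Part~a) is the
Solomon--Tits theorem together with the duality theorem of Borel and Serre
\cite[\S11.4]{BS}.

\rmrk{The functions $b_P$} Let $K=K_\infty K_f$ be a good maximal compact subgroup
of $\GG(\AD)$, with $K_\infty$ fixing $o$. Let $H:\GG(\AD)\to\alie_0$ be the usual
map attached to $\GG(\AD)=\mathbf P_0(\AD)K$; see \cite[Chap.~3]{LW}. We take
$\Gm\subset\GG(\QQ)\cap K_f$ torsion-free. For $P=\delta^{-1}P_j\delta$ and
$g\in G$ put
\[
b_P(go)=-\langle\xi_j,H(\delta g)\rangle,\qquad\tau_j=\langle\xi_j,T\rangle,
\]
with $T$ a fixed interior point of the chamber. This is well defined, because
$\langle\xi_j,H(\cdot)\rangle$ is left invariant under $P_j(\QQ)$. The right
$K_f$-invariance of $H$ gives the equivariance in~b). Up to a constant, $b_P(z)$
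equals $b_{P_j}(\delta z)$, and
\begin{equation}\label{bus}
b_{P_j}\bigl(u\exp(Y)\,o\bigr)=-\langle\xi_j,Y\rangle
\qquad(u\in N,\ Y\in\alie).
\end{equation}
So $b_{P_j}$ is a Busemann function, scaled to have gradient $-\xi_j$ at $o$.

\rmrk{Parts c) and d)} The coefficients in $Y$ of the $H_i$ with
$i\notin I_1\cup\dots\cup I_j$ are Iwasawa coordinates of the point
$\pi_{P_j}(u\exp(Y)o)$ of $F_{P_j}$. For $k>j$ the number
$\langle\xi_k-\xi_j,Y\rangle$ depends only on these coefficients. This proves~d).

The group $NA$ is transitive on $\X$, permutes the fibres of $\pi_{P_j}$, and
changes $b_{P_j}$ by constants. So for c) it suffices to consider $\chi=0$ at the
point $o$. The gradient $-\xi_j$ is tangent to the fibre. The Hessian of the
Busemann function is positive semidefinite, and its kernel is the centralizer of
$\xi_j$ in $\mathfrak p$. Hence the Levi form is positive semidefinite, and its
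kernel is the largest complex subspace of this centralizer. The centralizer is the
tangent space of the orbit of the Levi subgroup. In Siegel domain coordinates this
orbit is the product of a totally real cone and $F_{P_j}$. So $d\pi_{P_j}$ is
injective on the kernel of the Levi form, which proves~c).

\rmrk{Part e)} We use the following bound \cite[\S3.3]{LW}. There is $C$ such that
\begin{equation}\label{height}
\langle\xi_j,H(\dot wu)\rangle\leq C
\end{equation}
for all $j$, all $u\in\mathbf N_0(\AD)$, and all rational representatives $\dot w$
of elements of the Weyl group. With the Bruhat decomposition it gives
$b_P(o)\geq-C$ for all $P$. As the $b_P$ are uniformly Lipschitz, the interiors of
the $X(t)$ exhaust~$X$.

By reduction theory, for each $g\in G$ there is $\delta\in\GG(\QQ)$ with $\delta g$
in a fixed adelic Siegel set. There the simple roots are bounded below on
$H(\delta g)$. If $go$ lies in no $B_P(t)$, then also
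$\langle\xi_j,H(\delta g)\rangle\leq t\tau_j$ for all $j$. So $H(\delta g)$ is
bounded, and $X(t)$ is compact.

\rmrk{Part f)} Let $\mathcal V$ be the Euclidean cone over the building. It is a
CAT(0) space whose apartments are copies $\delta^{-1}\alie_0$ of $\alie_0$. Its
points are the sums $\sum_{Q\in\sigma}x_Q[Q]$, with $\sigma$ a chain and
$x_Q\geq0$; here $[P_j]$ corresponds to $\xi_j$. Fix $z=go$ and put
\[
D\Bigl(\sum x_Q[Q]\Bigr)=\sum x_Q\bigl(b_Q(z)+t\tau_{j(Q)}\bigr).
\]
Thus $D([Q])<0$ exactly if $z\in B_Q(t)$.

We claim that $D$ is convex if $t$ is large, independently of $z$. On the chamber
of the apartment $\delta^{-1}\alie_0$ spanned by the $w^{-1}\xi_j$ we have
\[
D=\langle\,\cdot\,,Y_w\rangle,\qquad
Y_w=w^{-1}\bigl(tT-H(\dot w\delta g)\bigr).
\]
Let $\alpha$ be a simple root, with reflection $s$. Write $x=\dot w\delta g=muk$
with $m\in\mathbf M_0(\AD)$, $u\in\mathbf N_0(\AD)$ and $k\in K$. Then
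$H(\dot sx)=sH(x)+H(\dot su)$. The element $\dot su$ lies in the parabolic
subgroup generated by $\mathbf P_0$ and $\dot s$, and all rational characters of
that subgroup have adelic absolute value one on it. Hence
$H(\dot su)=\lambda\alpha^\vee$, and $\lambda$ is bounded above by \eqref{height}.
We obtain
\[
Y_w-Y_{sw}=\bigl(t\alpha(T)-\lambda\bigr)\,w^{-1}\alpha^\vee .
\]
For large $t$ the coefficient is positive. So on two adjacent chambers $D$ is the
maximum of its two linear pieces. Therefore $D$ is convex on each apartment, and
hence on $\mathcal V$.

The subcone $\mathcal V_P$ spanned by the chains in $\{Q\geq P\}$ is convex as
well. Indeed, two of its points lie in an apartment together with $[P]$. We can
choose coordinates there such that $[P]=\xi_j$. Then $\mathcal V_P$ meets the
apartment in the convex set
\[
\Bigl\{\sum x_ke_k\;:\;x_1=\dots=x_j\geq|x_k|\text{ for all }k\Bigr\}.
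\]

So the set $\{D<0\}$, taken in $\mathcal V$ or in $\mathcal V_P$, is empty or
contractible. Shrinking to zero the coefficients of the vertices with
$D([Q])\geq0$ does not increase $D$. This is a deformation retraction of
$\{D<0\}$ onto the punctured cone over the corresponding poset in f). That proves
f), and completes the proof of Proposition~\ref{geom}.\qed

\subsection{Related work}
The sets $X(t)$ and the points $Y_w$ come from Arthur's truncation \cite{Ar}.
Leuzinger \cite{Le} describes such exhaustions by means of horoballs. Orlik
\cite[\S3]{Or} used convexity in the Tits building to prove the acyclicity of a
complex of sheaves for period domains. The proof of f) and the complex $\K_0$
below follow that pattern.

\section{From cohomology to automorphic forms}\label{final}

\subsection{A filtration}
Let $\Gm$ be as in Proposition~\ref{geom}. Fix a large $t$ and write $B_P=B_P(t)$.
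We identify equivariant sheaves on $\X$ with sheaves on $X$. We shall pass from
$\CC_{X(t)}$ to the local system $\St$ by enlarging the horoballs to all of $\X$,
one type at a time.

For a chain $\sigma$ in $\Delta$, possibly empty, and for $0\leq j\leq\ell$, put
\[
B_{\sigma,j}=\bigcap_{Q\in\sigma,\ j(Q)>j}B_Q,
\]
where an empty intersection is $\X$. Let $\K_j$ be the complex with
$\bigoplus_{|\sigma|=k}\CC_{B_{\sigma,j}}$ in degree $-k$. Its differential is the
alternating sum of the inclusions obtained by deleting one element of $\sigma$.
Then $\K_0\subset\K_1\subset\dots\subset\K_\ell$. We also need the closed sets
\[
Y_P=\X\setminus\bigcup_{Q\geq P}B_Q .
\]

\begin{lem}\label{filt}
\begin{enumerate}
\item[i)] The complex $\K_0$ is a resolution of $\CC_{X(t)}$. The complex
$\K_\ell$ does not depend on $t$, and is quasi-isomorphic to $\St[\ell]$.
\item[ii)] For $j\geq1$ the quotient $\K_j/\K_{j-1}$ is quasi-isomorphic to a
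complex in degrees $-j,\dots,-1$ whose terms are direct sums of sheaves
$p_!\CC_{\Gm'\backslash Y_P}$. Here $j(P)=j$, the group $\Gm'$ is a subgroup of
$\Gm_P$, and $p:\Gm'\backslash\X\to X$ is the covering map.
\end{enumerate}
\end{lem}

\begin{proof}
For a poset $S$ let $\tilde C(S)$ be the augmented chain complex, with the chains
of $k$ elements in degree $-k$. The stalk of $\K_0$ at $z$ is
$\tilde C(\{Q:z\in B_Q\})$, and that of $\K_\ell$ is $\tilde C(\Delta)$. So
Part~i) follows from f) and a) in Proposition~\ref{geom}.

The stalk of $\K_j/\K_{j-1}$ at $z$ is
\[
\bigoplus_{j(P)=j,\ z\notin B_P}
\tilde C(\{Q<P\})\otimes\CC[1]\otimes\tilde C(\{Q\geq P:z\in B_Q\}).
\]
By f), the last factor is acyclic unless its poset is empty, that is, unless
$z\in Y_P$. Consider the complex with terms $\bigoplus\CC_{Y_P}$, summed over the
chains $\sigma$ whose largest element $P$ has $j(P)=j$; its differential deletes
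the elements other than $P$. Map $\K_j/\K_{j-1}$ to it by the restriction
$\CC_{\X\setminus B_P}\to\CC_{Y_P}$ on these chains, and by zero on all others.
This is a map of complexes, because $B_Q\cap Y_P=\emptyset$ for $Q>P$. By the
description of the stalks it is a quasi-isomorphism. The chains $\sigma$ involved
have at most $j$ elements, and the orbit of $\sigma$ contributes
$p_!\CC_{\Gm_\sigma\backslash Y_P}$.
\end{proof}

\begin{lem}\label{fibre}
Let $\Gm'\subset\Gm_P$ be a subgroup, and let $Z$ be a fibre of the map
$\Gm'\backslash Y_P\to\Gm'\backslash F_P$. Every compact subset of $Z$ lies in an
open subset of $Z$ that has a finite filtration by open sets whose successive
differences are bumps of dimension $\kappa_P$.
\end{lem}

\begin{proof}
By b), the corresponding fibre $M$ of $\Gm'\backslash\X\to\Gm'\backslash F_P$ is a
closed complex submanifold. By d), if $Z$ is not empty, then
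$Z=\{z\in M:b_P(z)\geq s\}$ for some $s\in\RR$.

Let $C\subset Z$ be compact and non-empty. On the complete manifold
$\Gm'\backslash\X$ the function
$\max\bigl(0,R-\eta\operatorname{dist}(\cdot,C)\bigr)$ has compact support and is
$\eta$-Lipschitz. Convolve it with a fixed smooth non-negative point-pair
invariant on $\X$ of compact support and integral one. The result $\chi\geq0$ is
smooth and has compact support, and its gradient and Hessian are
$\mathrm O(\eta)$. For $\eta$ small and $R$ large, c) applies to all $t'\chi$ with
$0\leq t'\leq1$, and $\chi>b_P-s$ on $C$. Now Lemma~\ref{bump}, with $b=b_P-s$,
filters the open subset $\{0\leq b<\chi\}$ of $Z$.
\end{proof}

\subsection{Vanishing for the quotients}
Every lattice in $G$ has a normal subgroup of finite index that is a product
$\prod\Gm_\nu$ of torsion-free irreducible lattices, acting on
$\X=\prod\X_\nu$. We can arrange that Proposition~\ref{geom} applies to the
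non-cocompact factors. Until the last step of the proof we assume that $\Gm$ is
such a product.

For a cocompact factor we put $\ell_\nu=0$, $\K_0^\nu=\St_\nu=\CC$ and
$X_\nu(t)=X_\nu$. We now write
\[
\K_0=\boxtimes_\nu\K_0^\nu,\qquad\K_\infty=\boxtimes_\nu\K^\nu_{\ell_\nu},
\qquad X(t)=\prod_\nu X_\nu(t),
\]
and $\St=\bigotimes\St_\nu$, $\ell=\sum\ell_\nu$. Then $\K_0$ resolves
$\CC_{X(t)}$, and $\K_\infty\simeq\St[\ell]$. By the K\"unneth formula the
assertions on $\Gm$ in Proposition~\ref{geom}~a) remain true. The codimension
$\kappa$ is the minimum of the codimensions for the factors.

\begin{prop}\label{van}
Let $\kappa\geq2$. For large $t$ and $k\leq\kappa-2$, the inclusion
$\K_0\subset\K_\infty$ induces an isomorphism
\[
H^k(X(t),\LL)\longrightarrow H^k_c(X,\K_\infty\otimes\LL).
\]
\end{prop}

\begin{proof}
The quotient $\K_\infty/\K_0$ has a finite filtration with graded pieces
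\[
\mathcal G=\boxtimes_\nu\bigl(\K^\nu_{j_\nu}/\K^\nu_{j_\nu-1}\bigr),
\]
where $\K^\nu_{-1}=0$ and the set $I=\{\nu:j_\nu>0\}$ is not empty. It suffices to
show that $H^k_c(X,\mathcal G\otimes\LL)=0$ for $k\leq\kappa-2$.

By Lemma~\ref{filt} we may replace $\mathcal G$ by a bounded complex in degrees at
least $-\sum j_\nu$, whose terms are direct sums of sheaves $p_!\CC_Y$ with
\[
Y=\prod_{\nu\in I}\Gm'_\nu\backslash Y_{P_\nu}\times\prod_{\nu\notin I}X_\nu(t),
\qquad j(P_\nu)=j_\nu.
\]
We have $H^k_c(X,p_!\CC_Y\otimes\LL)=H^k_c(Y,\LL)$, where we also write $\LL$ for
its pull-back. Consider the map of locally compact Hausdorff spaces
\[
f:Y\longrightarrow\prod_{\nu\in I}\Gm'_\nu\backslash F_{P_\nu}\times
\prod_{\nu\notin I}X_\nu(t).
\]
A fibre of $f$ is the product of a point and of fibres $Z_\nu$, $\nu\in I$, as in
Lemma~\ref{fibre}. So each of its compact subsets lies in an open subset that has
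a finite filtration whose differences are products of bumps and a point. The
bundle $\LL$ is trivial on simply connected charts, since they lift to $\X$.
Lemma~\ref{local} applies to each difference.

By the long exact sequences and a direct limit, the groups $H_c^k(f^{-1}(y),\LL)$
vanish for $k\leq\sum_{\nu\in I}(\kappa_{P_\nu}-1)$. These groups are the stalks
of $R^kf_!\LL$. The Leray spectral sequence gives $H^k_c(Y,\LL)=0$ in the same
range. Since $\kappa_{P_\nu}\geq\kappa+j_\nu-1$, this range contains all
\[
k\leq|I|\,(\kappa-2)+\sum_\nu j_\nu .
\]
Compactly supported cohomology commutes with direct sums. So
$H^k_c(X,\mathcal G\otimes\LL)=0$ for $k\leq|I|(\kappa-2)$, and this bound is at
least $\kappa-2$.
\end{proof}

\subsection{Duality}
Let $\Sh$ be a bounded complex of sheaves of $\CC$-vector spaces on $X$, and
$\mathcal I$ a bounded $c$-soft resolution of it. Let $C_c(\Sh)$ be the complex of
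$\Gm$-modules formed by the compactly supported sections over $\X$ of the
pull-back of $\mathcal I$. The hypercohomology
\[
\Phi(\Sh)=H^{2n}\bigl(\Gm;C_c(\Sh)\bigr)
\]
is a functor on the bounded derived category. By (S), and because $\X$ is an
oriented cell of dimension $2n$,
\[
\Phi(\LL[k])=H^{n+k}(\Gm;\E),\qquad\Phi(\CC_X)=H^0(\Gm;\CC)=\CC .
\]
Let $\vartheta\in\Phi(\CC_X)$ correspond to $1$.

\begin{lem}\label{dual}
\begin{enumerate}
\item[i)] There is an isomorphism of functors
$\Phi(\Sh)\cong H^0_c(X,\K_\infty\otimes\Sh)$.
\item[ii)] If $F\in A(\Gm,J)$ is viewed as a morphism $\CC_X\to\LL$, then
$\Phi(F)\vartheta=\pm\q F$, with a sign that depends only on~$n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathsf P$ be a finite free resolution of $\CC$, and put
$\mathsf P^*=\operatorname{Hom}_\Gm(\mathsf P,\CC[\Gm])$. The terms of $\mathsf P$
are finitely generated, so
\[
\operatorname{Hom}_\Gm\bigl(\mathsf P,C_c(\Sh)\bigr)
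=C_c(\Sh)\otimes_\Gm\mathsf P^*.
\]
Compactly supported sections of $\mathcal I$ over $\X$ are the same as compactly
supported sections over $X$ of its tensor product with the local system
$\CC[\Gm]$. Hence the right hand side is the complex of compactly supported
sections of $\mathsf P^*\otimes\mathcal I$ over $X$, with $\mathsf P^*$ viewed as
a complex of local systems. These sheaves are $c$-soft. By
Proposition~\ref{geom}~a) we have
$\mathsf P^*[2n]\simeq\St[\ell]\simeq\K_\infty$. This proves Part~i).

For Part~ii), resolve $\CC_X$ by currents and $\LL$ by $V$-valued currents of type
$(0,k)$. Compute group cohomology with smooth singular chains. Sending each
simplex to its current of integration, with suitable signs, gives a cocycle of
total degree $2n$. It sends a point to a current of mass one, so it represents
$\pm\vartheta$. The morphism $F$ extends to the resolutions by
$u\mapsto u^{0,k}F$, where $u^{0,k}$ is the component of type $(0,k)$ of a current
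$u$ of degree $k$. The quasi-isomorphism $C_c(\LL)\to\E[-n]$ is evaluation on
$\Omega_J$. So the image of $\vartheta$ is represented, up to sign, by the cocycle
\eqref{psi}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{C}}
If $t$ increases, the horoballs shrink. The resulting inclusion of the complexes
$\K_0$ induces the restriction between the sets $X(t)$. So, with
Lemma~\ref{dual}~i), the inclusion $\K_0\subset\K_\infty$ gives maps
$H^0(X(t),\Sh)\to\Phi(\Sh)$ that are natural in $\Sh$ and compatible with
restriction. They define a natural transformation
\[
\beta:H^0(X,\Sh)\longrightarrow\Phi(\Sh).
\]

Let $k\leq\kappa-2$. By Proposition~\ref{van}, the maps
$H^k(X(t),\LL)\to H^{n+k}(\Gm;\E)$ are isomorphisms for all large $t$. So the
transition maps of the inverse systems $H^k(X(t),\LL)$ and $H^{k-1}(X(t),\LL)$ are
isomorphisms. By Proposition~\ref{geom}~e) and the Mittag-Leffler argument
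\cite[Proposition~2.7.1]{KS} we get $H^k(X,\LL)\cong H^k(X(t),\LL)$. Hence $\beta$
is bijective for $\Sh=\LL[k]$.

It remains to identify $\beta$. For $\Sh=\CC_X$ write $\beta(1)=C_0\vartheta$. An
element $x\in H^0(X,\Sh)$ is a morphism $\CC_X\to\Sh$ in the derived category, and
naturality gives
\[
\beta(x)=C_0\,\Phi(x)\vartheta .
\]
The constant $C_0$ does not depend on $\Sh$. It is not zero, because $\beta$ is
injective on $H^0(X,\hol)\neq0$. Therefore
\[
H^k(X,\LL)\longrightarrow H^{n+k}(\Gm;\E),\qquad x\longmapsto\Phi(x)\vartheta,
\]
is an isomorphism for $k\leq\kappa-2$. By Lemma~\ref{dual}~ii) it equals $\pm\q$
for $k=0$.

Finally, let $\Gm$ be any lattice with $\kappa\geq2$, and let $\Gm'$ be a normal
subgroup of finite index of the kind just treated. The maps
$x\mapsto\Phi(x)\vartheta$ for $\Gm'$ depend on no choices, so they commute with
the action of $\Gm/\Gm'$. On both sides the invariants are the corresponding
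spaces for $\Gm$, and $\q$ is compatible with restriction. This proves
Theorem~\ref{C}.\qed

\end{document}
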